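\documentclass[oneside,openany]{amsbook}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\begin{document}
\frontmatter
\title{Existence and non-existence of isoperimetric regions in unbounded
convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
For every closed convex cone $\La\subset\R^{n+1}$ we decide whether the
unbounded convex bodies of uniform geometry with asymptotic cone $\La$ must
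contain isoperimetric regions of all volumes, of all large volumes, or of no
volume at all. In particular, for $n\ge2$ we construct smooth convex bodies of
uniform geometry without any isoperimetric region. Their volume growth can be as
close to Euclidean as desired, so the large-volume existence theorem of
Leonardi, Ritor\'e and Vernadakis is optimal. The construction also gives
complete non-collapsed manifolds of bounded positive sectional curvature without
any isoperimetric region, in every dimension at least three. This answers a
question of Antonelli and Pozzetta in the negative.
\end{abstract}

\mainmatter
\chapter{Introduction}

Let $C\subset\R^{n+1}$ be an \emph{unbounded convex body}, that is, an unbounded
closed convex set with interior points. For $v>0$, the \emph{isoperimetric
profile} $I_C(v)$ is the infimum, over the sets $E\subset C$ of volume $v$, of
the perimeter $P_C(E)$ measured in the interior of $C$. A set attaining it is an
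\emph{isoperimetric region}. The profile is positive exactly when $C$ is of
\emph{uniform geometry}, which means that the volumes of the relative unit balls
are bounded away from zero. Even then a minimizing sequence can drift to
infinity. In this work we determine what the \emph{asymptotic cone}
$C_\infty=\{\xi:\xi+C\subset C\}$ implies about the existence of isoperimetric
regions.

\section{Historical background}

Leonardi, Ritor\'e and Vernadakis \cite{LRV} proved that the profile of a body
of uniform geometry is always attained, either in the body or in one of its
limits at infinity. They showed that it is attained in $C$ itself for large
volumes when $C_\infty$ has interior points, and for all volumes when moreover
$\partial C_\infty$ is $C^1$ away from a vertex. Large regions also exist in
cylindrically bounded bodies \cite{RV,LRV}. They asked whether existence can
ever fail.

The positive results were later extended to manifolds and Alexandrov spaces of
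non-negative curvature. Large isoperimetric regions exist if the volume growth
is Euclidean, by Antonelli, Bru\`e, Fogagnolo and Pozzetta \cite{ABFP} and
Antonelli, Pasqualetto, Pozzetta and Semola \cite{APPS2}. They also exist if the
space is non-collapsed and the growth is linear, by Antonelli and Pozzetta
\cite{AP}. In dimension two all volumes are attained \cite{R,AP}.

The closest work to ours is that of Antonelli and Glaudo \cite{AG}. In each
dimension at least three they constructed a convex body and a positively curved
manifold with no isoperimetric region of volume less than one. These spaces have
Euclidean growth and contain regions of every volume greater than one. Whether
large isoperimetric regions exist in every non-collapsed space of non-negative
curvature is asked in the introduction of \cite{AP}, where the problem is noted
to be open both for manifolds and for convex bodies. It is also Question~8 in
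\cite{A}.

\section{Outline of contents}

We write $d=n+1$ throughout. Up to a rotation, a closed convex cone
$\La\subset\R^d$ is a product $\La'\times\R^{d-d'}$, where $\La'\subset\R^{d'}$
contains no line. Each cone falls under exactly one case of our main result.

\begin{theorem}\label{thm:main}
Let $\La=\La'\times\R^{d-d'}\ne\{0\}$ be as above, with $d\ge2$.
\begin{enumerate}
\item[(i)] Suppose that $d'\le2$, or that $\La'=\{0\}$, or that $\La'$ has
interior points and $\partial\La'\setminus\{0\}$ is $C^1$. Then every convex
body with asymptotic cone $\La$ has isoperimetric regions of every volume.
\item[(ii)] Suppose that $\La'$ has interior points and
$\partial\La'\setminus\{0\}$ is not $C^1$. Then every convex body with
asymptotic cone $\La$ has isoperimetric regions of all large volumes, but for
each $v_0>0$ one of these bodies has none of volume at most $v_0$.
\item[(iii)] Suppose that $d'\ge3$ and that $\La'\ne\{0\}$ has empty interior.
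Then there is a convex body $C$ of uniform geometry, with asymptotic cone $\La$,
smooth boundary and bounded principal curvatures, which has no isoperimetric
region of any volume. Given a positive function $\omega$ tending to $+\infty$ at
infinity, we can require that for some $r_0$
\begin{equation}\label{eq:growth}
|B(x,r)|\ge\frac{r^d}{\omega(r)}\qquad\text{for all relative balls with }r\ge r_0.
\end{equation}
If $\La$ is a half-line, the principal curvatures can be taken positive.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:manifold}
For every $d\ge3$ and every $\omega$ as above, there is a complete metric on
$\R^d$, with bounded positive sectional curvature and $\inf_x|B(x,1)|>0$, whose
balls satisfy \eqref{eq:growth} and which has no isoperimetric region of any
volume.
\end{theorem}

The asymptotic cone has interior points precisely when the growth is Euclidean.
So \eqref{eq:growth} shows that no weaker lower bound on the growth can replace
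this hypothesis in \cite[Theorem~6.3]{LRV} or in \cite{ABFP}. The existence
statement in (ii) is that theorem of \cite{LRV}. In (i), the new case is the one
where $\La$ is a half-hyperplane and $d\ge3$. The non-existence statement in
(ii) carries the phenomenon of \cite{AG} over to all cones for which it is
possible.

Chapter~\ref{ch:prelim} collects known results and two estimates on the size of
isoperimetric regions. Chapters~\ref{ch:crit} and~\ref{ch:constr} prove
Theorem~\ref{thm:main}(iii) and Theorem~\ref{thm:manifold} together. From
\cite{AG} we take the idea of an edge that improves towards infinity, and that
of obtaining the manifold as the boundary of a convex body. An edge whose angle
tends to zero already appears in \cite[Example~3.11]{LRV}, where it makes the
profile vanish. Our edge is rounded. Its radius of rounding decreases slowly to
$1$, while its opening \emph{oscillates}, returning infinitely often to every
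small value. As a result, each portion of the edge is close to a strict
enlargement of some limit at infinity. A region of moderate volume can then be
shrunk into that limit with a gain. A region of large volume does better in the
thinnest limit. Chapter~\ref{ch:rest} proves (i) and (ii).

We do not determine which subsets of $(0,\infty)$ occur as the set of volumes
attained in a single body.

\chapter{Convex bodies and isoperimetric profiles}\label{ch:prelim}

\section{Notation and known results}

An \emph{asymptotic cylinder} of $C$ is a local Hausdorff limit of sets $C-x_i$,
with $x_i\in C$ divergent. We denote a half-space by $H$. We shall use the
following facts on unbounded convex bodies in $\R^d$. The numbering refers to
the June 2016 version of \cite{LRV}.
\begin{enumerate}
\item[(K1)] $C$ is of uniform geometry if and only if all its asymptotic
cylinders have interior points. Then $I_C^{d/n}$ is positive and concave, and
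each value $I_C(v)$ is the relative perimeter of a set of volume $v$ in $C$ or
in an asymptotic cylinder \cite[Proposition~3.13, Theorem~5.6]{LRV}.
\item[(K2)] Let $C_i$ converge locally to a convex body $K$. Then
$\limsup I_{C_i}(v)\le I_K(v)$. If $E_i\subset C_i$ are uniformly bounded and
have volume $v$, then $I_K(v)\le\liminf P_{C_i}(E_i)$
\cite[Proposition~4.4, Lemma~4.1]{LRV}.
\item[(K3)] A convex cone $\Gamma$ with interior points has profile
$d\,|\Gamma\cap B(0,1)|^{1/d}v^{n/d}$ \cite{LP}. If $C_\infty$ has interior
points, then $C$ has isoperimetric regions of all large volumes and
$I_C\ge I_{C_\infty}$. Equality at one volume forces $C$ to be isometric to
$C_\infty$ \cite[Theorems~6.3 and~6.14]{LRV}.
\item[(K4)] The product of a bounded convex body and a Euclidean space has
isoperimetric regions of all volumes. If $C\ne\R^d$ is neither a half-space nor
a slab, then $I_C<I_H$ \cite[Corollaries~4.7 and~6.17]{LRV}.
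\end{enumerate}

To treat bodies and manifolds at once, fix $m\in\{1,2\}$. For an unbounded
convex body $C\subset\R^{n+m}$ put
\[
X=X(C)=\begin{cases}C&\text{if }m=1,\\ \partial C&\text{if }m=2.\end{cases}
\]
When $m=2$ we assume that $\partial C$ is smooth and connected, and give it the
induced metric. In both cases $X$ has dimension $d$. Balls, volume, perimeter
$P$ and profile $I$ are those of $X$, and $\spt E$ is the support of the volume
measure restricted to $E$. We set
\[
\cR(E)=\frac{P(E)}{|E|^{n/d}},\qquad G(v)=\frac{I(v)}{v^{n/d}}.
\]
For $X^\flat=X(H)$ the function $G$ is a constant $G^\flat$. The letters $c$ and
$A$ denote positive constants that may change from line to line.

For $r\le R$ and every ball $B$ of radius $r$ we have
\begin{equation}\label{eq:PI}
|B(x,R)|\le(R/r)^d|B(x,r)|,\qquad
\min\{|E\cap B|,|B\setminus E|\}\le A\,r\,P(E,B),
\end{equation}
with $A=A(d)$. See \cite[Lemmas~2.6 and~7.3]{LRV} for $m=1$; for $m=2$ these are
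the inequalities of Bishop--Gromov and Buser \cite{B}. If $\inf_x|B(x,1)|>0$,
then $I^{d/n}$ is positive and concave, by (K1) for $m=1$ and by
\cite[Theorem~1.1]{APPS1} for $m=2$. In that case $I$ is continuous and
non-decreasing, and $G$ is non-increasing.

\section{The size of an isoperimetric region}

The next two lemmas are scale-invariant forms of known arguments; compare
\cite[Lemma~5.5, Theorem~7.4]{LRV} and \cite{CS}. Their constants depend only
on $d$. Put $\alpha=1-\frac1{2d}$, so that $n/d<\alpha<1$.

\begin{lemma}\label{lem:diam}
Let $E\subset X$ have finite positive volume and perimeter, and suppose that
$P(E')\ge P(E)(|E'|/|E|)^\alpha$ for all $E'\subset E$. Then
$\spt E\subset B(q,A|E|/P(E))$ for every $q\in\spt E$. This applies to all
isoperimetric regions if $\inf_x|B(x,1)|>0$.
\end{lemma}

\begin{proof}
Let $\mu(\rho)=|E\cap B(q,\rho)|/|E|$. For almost every $\rho$,
\[
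P(E\cap B(q,\rho))+P(E\setminus B(q,\rho))\le P(E)+2|E|\mu'(\rho).
\]
Hence $\mu^\alpha+(1-\mu)^\alpha-1\le2\mu'|E|/P(E)$. So the interval on which
$0<\mu<1$, which starts at $0$, has length at most
\[
\frac{2|E|}{P(E)}\int_0^1\frac{d\mu}{\mu^\alpha+(1-\mu)^\alpha-1}.
\]
The integral is finite because $\alpha<1$. The last assertion follows from the
monotonicity of $G$.
\end{proof}

\begin{lemma}\label{lem:ball}
\begin{enumerate}
\item[(i)] If $|B(x,\rho)|\ge2|E|$ for all $x\in\spt E$, then
$|E|\le A\rho P(E)$.
\item[(ii)] If $\inf_x|B(x,1)|>0$, $E$ is isoperimetric, $q\in\spt E$ and
$r=|E|/P(E)$, then $|B(q,r)|\le A|E|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The balls of radius $\rho$ centered at a maximal $\rho$-separated subset of
$\spt E$ cover $\spt E$. They have bounded overlap by the first inequality in
\eqref{eq:PI}. Summing the second one over these balls gives (i).

For (ii), take $\rho=r/(2A)$, with $A$ as in (i). Then $|B(x,\rho)|<2|E|$ for
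some $x\in\spt E$. By Lemma~\ref{lem:diam}, $B(q,r)$ lies in a ball centered at
$x$ whose radius is a bounded multiple of $\rho$. Now use \eqref{eq:PI}.
\end{proof}

\chapter{A non-existence criterion}\label{ch:crit}

In this chapter and the next one, $d\ge3$.

\section{Comparison of smooth bodies}

We call $C$ \emph{$\kappa$-regular} if for each $q\in\partial C$ there is a
smooth function $F$ on the Euclidean ball of center $q$ and radius $1/4$ such
that, in this ball, $C=\{F\le0\}$ and $|D^2F|\le\kappa$, while
$|\nabla F(q)|\ge1/\kappa$.

Let $K$ be, in suitable coordinates, the epigraph $\{x_1\ge f(w)\}$ of a smooth
convex function on $\R^{n+m-1}$. We say that $C_i\to K$ \emph{in $C^2$} if
$0\in\partial C_i$ and $C_i=\{F_i\le0\}$ on balls exhausting $\R^{n+m}$, where
$F_i\to f(w)-x_1$ in $C^2_{\rm loc}$.

An \emph{embedding of distortion $\theta$} is a $C^1$ diffeomorphism $\Psi$
between relatively open subsets of two spaces $X$ and $X'$, preserving the
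boundary if $m=1$, such that $e^{-\theta}|\xi|\le|d\Psi(\xi)|\le e^\theta|\xi|$.
If $\spt E$ is a compact subset of its domain, then
\begin{equation}\label{eq:dist}
e^{-d\theta}|E|\le|\Psi(E)|\le e^{d\theta}|E|,\qquad
\cR(\Psi(E))\le e^{2n\theta}\cR(E).
\end{equation}

\begin{lemma}\label{lem:charts}
\begin{enumerate}
\item[(i)] Let $C$ be $\kappa$-regular. There are $\rho_0,A,c$, depending on
$\kappa$ and $d$, such that for $q\in\partial C$ and $\rho\le\rho_0$ the ball
$B(q,\rho)\subset X$ embeds in $X^\flat$ with distortion $A\rho^m$. Moreover,
$|B(x,\rho)|\ge c\rho^d$ for all $x\in X$ and $\rho\le1$.
\item[(ii)] Let $C_i\to K$ in $C^2$ and $R,\theta>0$. For large $i$ and all
$\rho\le R$, the ball $B(0,\rho)\subset X(C_i)$ embeds in $X(K)$ with distortion
$\theta\rho^m$. Each bounded open subset of $X(K)$ embeds in $X(C_i)$ with
distortion tending to zero.
\end{enumerate}
\end{lemma}

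\begin{proof}
The shear $(x_1,w)\mapsto(x_1+\tilde g(w)-g(w),w)$ maps the epigraph of $g$ to
that of $\tilde g$, with distortion $A\sup|\nabla(g-\tilde g)|$. The metric of
the graph of $g$ is ${\rm Id}+\nabla g\otimes\nabla g$. So between the graphs
the shear also has distortion
\[
A\sup|\nabla(g-\tilde g)|\,(|\nabla g|+|\nabla\tilde g|).
\]
If $g$ and $\tilde g$ vanish to first order at $0$ and have bounded Hessians,
the distortion over $\{|w|<\rho\}$ is therefore
$A\rho^m\sup|D^2(g-\tilde g)|$, for both values of $m$.

For (i), write $C$ near $q$ as an epigraph over its tangent hyperplane and take
$\tilde g=0$. This gives the volume bound at boundary points. It follows at the
other points $x$, since $B(x,\rho/2)$ either is a Euclidean ball or contains a
boundary point.

For (ii), the implicit function theorem shows that on any fixed ball $C_i$ is
eventually the epigraph of a function $f_i$, with $f_i\to f$ in $C^2$. The
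corresponding shears prove the last assertion, and also the first one for $\rho$
above any fixed $\rho_1>0$. For small $\rho$, apply to $C_i$ rotations tending
to the identity so that $C_i$ and $K$ have the same normal at $0$. On a fixed
neighborhood of $0$ they are then epigraphs over the common tangent hyperplane
of functions $g_i$ and $g$, with $g_i\to g$ in $C^2$. The estimate above
applies.
\end{proof}

Suppose that $C$ is $\kappa$-regular and $X=X(C)$. We write $X\preceq K$ if
$P(E)\ge I_X(|E|)$ for every bounded $E\subset X(K)$. By
Lemma~\ref{lem:charts}(ii) and the continuity of $I_X$, this holds whenever
translates of $C$ converge to $K$ in $C^2$. For the same reason the relation
passes to $C^2$ limits of the bodies $K$.

\section{The model cylinders}

Fix a smooth, concave, increasing function $k:[0,\infty)\to[0,\infty)$ with
$k(r)=r$ near $0$, and with $k(r)\to\infty$ and $k(r)/r\to0$ as $r\to\infty$.
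Such a function can be chosen to grow as slowly as we wish. For $0\le a\le1$ and
$(x,y)\in\R^n\times\R^m$ define
\[
k_a=\frac{k}{\sqrt{1+a^2k^2}},\qquad \phi_a(y)=\int_0^{|y|}k_a(r)\,dr,\qquad
K_a=\{x_1\ge\phi_a(y)\}.
\]
The functions $\phi_a$ are smooth and convex. For $a>0$, $K_a$ looks like a
wedge of slope $1/a$ with a rounded edge. As $a\to0$, $K_a\to K_0$ in $C^2$.

\begin{proposition}\label{prop:gap}
Let $C$ be $\kappa$-regular, with $X\preceq K_0$.
\begin{enumerate}
\item[(i)] $G\le\bar G$, where $\bar G$ depends only on $k,d,m$ and
$\bar G(v)\to0$ as $v\to\infty$.
\item[(ii)] Given $\la>1$ and $V>0$, there is $c=c(\kappa,k,d,\la,V)$ such that
for $0<v\le V$
\[
G(v)\ge c,\qquad G^\flat\ge G(v/\la)\ge(1+cv^{m/d})\,G(v).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The space $X(K_0)$ is the product of $\R^{d-2}$ and a planar region or a
surface of revolution. Let $R=\phi_0(\varrho)$, so that $R/\varrho\to\infty$ as
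$\varrho\to\infty$. By convexity of $\phi_0$, for large $\varrho$ the part
$\{x_1\le R\}$ of the two-dimensional factor has area comparable to $\varrho R$
and relative boundary of length comparable to $\varrho$. Its product with a ball
of radius $R$ in $\R^{d-2}$ has volume comparable to $\varrho R^{d-1}$ and
perimeter comparable to $\varrho R^{d-2}$. So its ratio $\cR$ is comparable to
$(\varrho/R)^{1/d}$. Let $\bar G(v)$ be the ratio of the set of volume $v$ in
this family.

(ii) Put $\beta=m/d$. We first show that, for some $v_1>0$,
\begin{equation}\label{eq:two}
G^\flat(1-Av^\beta)\le G(v)\le G^\flat(1-cv^\beta),\qquad 0<v\le v_1.
\end{equation}
Near the origin, $K_0=\{x_1\ge|y|^2/2\}$. If $m=1$ its mean curvature at $0$ is
positive, and if $m=2$ the scalar curvature of $X(K_0)$ at $0$ is positive. So
the ball $B(0,\rho)\subset X(K_0)$ has perimeter
$p\rho^n(1-b\rho^m+o(\rho^m))$, where $b>0$ and $p\rho^n$ is the value in
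$X^\flat$. Integrating in $\rho$ to find its volume, we get
\[
\cR(B(0,\rho))=G^\flat\Big(1-b\Big(1-\frac n{d+m}\Big)\rho^m+o(\rho^m)\Big).
\]
This proves the upper bound.

For the lower bound, Lemmas~\ref{lem:charts}(i) and~\ref{lem:ball}(i) give
$\cR(E)\ge c$ for all sets of small volume. Given such a set $E$ of finite
perimeter, minimize $P(E')/|E'|^\alpha$ over its subsets $E'$ of positive
volume. Since $\alpha>n/d$, the volumes along a minimizing sequence stay away
from zero. Since $|E|<\infty$, a minimizer $E_0$ exists by local compactness,
dominated convergence and lower semicontinuity. It satisfies
$\cR(E_0)\le\cR(E)$, and by Lemma~\ref{lem:diam} its support has diameter at
most $A|E_0|^{1/d}$. If this support meets $\partial C$, then
Lemma~\ref{lem:charts}(i) and \eqref{eq:dist} give
$\cR(E_0)\ge G^\flat(1-A|E_0|^\beta)$. Otherwise $m=1$, and
$\cR(E_0)>G^\flat$ by the Euclidean isoperimetric inequality. Thus
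\eqref{eq:two} holds.

By \eqref{eq:two} and the monotonicity of $G$ and $I$, we have $G\le G^\flat$
everywhere and $G\ge c$ on $(0,V]$. The function
\[
h(\tau)=G(1/\tau)^{d/n}=\tau\,I(1/\tau)^{d/n}
\]
is non-decreasing, and it is concave because $I^{d/n}$ is. By \eqref{eq:two}
there is a constant $M>1$ such that $h(M/v')-h(1/v')\ge c\,v'^\beta$ for
$v'\le v_1$. Given $v\le V$, put $v'=\min\{v,v_1\}$ and $M'=Mv/v'$. Then $M'$ is
bounded in terms of $V$, and $h(M'/v)-h(1/v)\ge cv^\beta$. By concavity and
monotonicity,
\[
h(\la/v)-h(1/v)\ge\min\Big\{1,\frac{\la-1}{M'-1}\Big\}\,c\,v^\beta.
\]
As $h$ is bounded by $(G^\flat)^{d/n}$, the result follows.
\end{proof}

The gain in (ii) vanishes as $v\to0$, but only at the same rate as the
distortion in Lemma~\ref{lem:charts}(ii). This lets us handle all volumes up to
$V$ at once.

\begin{proposition}\label{prop:crit}
Let $C_i$ be $\kappa$-regular bodies such that $X(C_i)\preceq K_a$ for all $i$
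and all $a\in[0,1]$. Suppose that $C_i\to K$ in $C^2$, where $K$ is a half-space
or is congruent to $\la K_a$ for some $\la>1$ and $a\in[0,1]$. Let $V>0$. Then,
for large $i$, $X(C_i)$ has no isoperimetric region $E$ with $|E|\le V$ and
$0\in\spt E$.
\end{proposition}

\begin{proof}
Let $E$ be such a region, of volume $v$, and let $G$ refer to $X(C_i)$. By
Lemma~\ref{lem:diam} and Proposition~\ref{prop:gap}(ii),
$\spt E\subset B(0,\rho)$ with $\rho=Av^{1/d}$. Fix a small $\theta>0$. For
large $i$, Lemma~\ref{lem:charts}(ii) gives an embedding $\Psi$ of this ball in
$X(K)$ with distortion $\theta\rho^m$.

If $K$ is a half-space, then $\cR(\Psi(E))\ge G^\flat$, and we put $\la=2$.
Otherwise we regard $E'=\la^{-1}\Psi(E)$ as a subset of $X(K_a)$. For small
$\theta$ it has volume at most $v/\la$, so that
\[
\cR(\Psi(E))=\cR(E')\ge G(|E'|)\ge G(v/\la).
\]
In both cases Proposition~\ref{prop:gap}(ii) and \eqref{eq:dist} yield
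\[
1+cv^{m/d}\le\exp\big(2n\theta A^mv^{m/d}\big),
\]
where $c$ and $A$ do not depend on $i$, $v$ or $\theta$. If $\theta$ is small
enough, this fails for every $v\in(0,V]$.
\end{proof}

\chapter{Degenerate asymptotic cones}\label{ch:constr}

\section{The construction}

For $m=1$, let $\La$ be as in Theorem~\ref{thm:main}(iii). It lies in a
hyperplane, which we take to be $\R^n\times\{0\}$. For $m=2$, let $\La$ be a
half-line in $\R^n\times\{0\}$. In both cases $\La$ is not a subspace, and the
largest subspace it contains has codimension at least two in $\R^n$. So we can
fix a unit linear form $\ell$ on $\R^n$ that is non-negative on $\La$, a vector
$e\in\La$ with $\ell(e)=1$, and a vector $e'\in\R^n\setminus\La$ with
$\ell(e')=0$. If $\La$ is a half-line, we take for $\ell$ the coordinate along
it. The \emph{height} of a point $z=(x,y)\in\R^n\times\R^m$ is $t=\ell(x)$.

Let $\delta(x)=\dist(x,\La)$. The function $\delta^2$ is convex, its gradient is
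$2$-Lipschitz, and $|\nabla\delta^2|=2\delta$. Let $Q-1$ be the convolution of
$\delta^2$ with a radial mollifier supported in the unit ball. Then
\begin{equation}\label{eq:Q}
\delta^2+1\le Q\le\delta^2+2,\qquad|\nabla Q-\nabla\delta^2|\le2,\qquad
0\le D^2Q\le2.
\end{equation}

Given $\omega$, choose $k$ with $k^{2d}=o(\omega)$. This determines $\bar G$.
Next choose a smooth function $u$ on $(0,\infty)$ with $u(1)=0$ and
$u(t)\to\infty$ as $t\to\infty$, such that $\vt=tu'$ satisfies
\[
0<\vt\le\tfrac14,\qquad|t\vt'|\le\tfrac14\vt.
\]
We take it to grow so slowly that
\begin{equation}\label{eq:slow}
e^{2du}=o(\omega),\qquad\lim_{v\to\infty}\bar G(v)\,e^{4u(v^{1/d})}=0.
\end{equation}
For instance, take $u=\frac14\sum_i(\theta_i-\theta_i(1))$, where
$\theta_i(t)=t^{1/4}/(t^{1/4}+b_i)$ and the numbers $b_{i+1}\ge2b_i>0$ increase
fast enough. Indeed $t\theta_i'=\frac14\theta_i(1-\theta_i)$ and
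$\sum_i\theta_i(1-\theta_i)\le4$.

Put $T(t)=te^{-u(t)}$. Then
\begin{equation}\label{eq:T}
T'=(1-\vt)\frac Tt,\qquad\frac{\vt T}{2t^2}\le-T''\le\frac T{t^2}.
\end{equation}
So $T$ is increasing and concave, $T/t$ decreases to $0$, and
$t^{3/4}\le T\le t$ for $t\ge1$.

Two parameters remain free: a number $L\ge2$, and a sequence $(N_j)_{j\ge1}$
with $N_1\ge1$ and $N_{j+1}\ge2N_j$. \emph{Unless indicated, constants below do
not depend on them.} Put $N_0=-\infty$. A point of height $t$ is \emph{in stage
$j$} if $N_j\le u(t)\le N_{j+1}$. Fix a smooth non-decreasing function $\chi$,
equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and define
\begin{gather*}
s(t)=\sum_{j\ge1}\chi\Big(\frac{u(t)-N_j}{N_{j+1}-N_j}\Big),\\
a=\frac1{1+s\sin^2\pi s},\qquad
\sigma=\frac1L+\Big(1-\frac1L\Big)e^{-s},\qquad
\psi(y,t)=\sigma\phi_a(y/\sigma).
\end{gather*}
In stage $j$ we have $s\le j$, and $s\le u$ for $t\ge1$. Since $k_a\le1/a$ and
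$k_a'(r)\le k'(r)\le k(r)/r$, we also have
\begin{equation}\label{eq:psi}
0\le\psi\le|y|\min\{1+s,k(L|y|)\},\qquad
0\le D_y^2\psi\le\frac{k(|y|/\sigma)}{|y|}\le\frac1\sigma.
\end{equation}

In stage $j\ge1$ we have $t|s'|+t^2|s''|\le A\vt/N_j$. There $a\ge1/(1+j)$, so
the functions $k_a$, $rk_a'$, $\partial_ak_a$ and $\partial_a^2k_a$ are bounded
in terms of $j$. Regarding $\psi$ as a function of $(y,s)$, it follows that
\[
|\partial_s\psi|+|\partial_s^2\psi|\le A_{j,L}|y|,\qquad
|\partial_s\nabla_y\psi|\le A_{j,L}.
\]
Hence there are numbers $N_j^0(L)$ with the following property. If
$N_j\ge N_j^0(L)$ for all $j$, then on the convex set $U=\{t>0,\ |y|<2T(t)\}$
\begin{equation}\label{eq:adm}
\begin{gathered}
|\partial_t\psi|\le\frac Tt,\qquad
|\partial_t\nabla_y\psi|\le\frac{\vt}{100\,t},\qquad
|\partial_t^2\psi|\le\frac{\vt T}{100\,t^2},\\
|\partial_ta|+|\partial_t\sigma|\le\frac1t.
\end{gathered}
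\end{equation}
We call such a sequence \emph{admissible}, and consider only admissible
sequences. Finally, on $\{t>0\}$ define
\begin{equation}\label{eq:F}
F(x,y)=\frac{Q(x)+|y|^2}{2T(t)}-\frac{T(t)}2+\psi(y,t),
\end{equation}
and put
\[
\hat C=\{F\le0\},\qquad C=L\hat C,\qquad X=X(C).
\]
The stage of a point $Lz\in C$ is that of $z$. By \eqref{eq:Q}, every
$z\in\hat C$ satisfies
\begin{equation}\label{eq:tube}
t\ge1,\qquad\dist(z,\La)\le T(t).
\end{equation}
In particular $\hat C$ is closed and contained in $U$.

\section{The geometry of the construction}

\begin{lemma}\label{lem:convex}
The function $F$ is convex on $U$, and $C$ is a convex body with asymptotic cone
$\La$. If $\La$ is a half-line, then $D^2F$ is positive definite on $U$.
\end{lemma}

\begin{proof}
The function $(p,\tau)\mapsto(p^2+1)/\tau$ on $[0,\infty)\times(0,\infty)$ is
convex, increasing in $p$ and decreasing in $\tau$. Since $\delta$ is convex and
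$T$ is concave, $(\delta(x-x_0)^2+1)/T(\ell(x))$ is convex in $x$ for each
$x_0$. Averaging in $x_0$, we see that $Q/T$ is convex.

Take a direction $(\xi,\eta)\in\R^n\times\R^m$, and put $\xi_0=\ell(\xi)$ and
$S=|\eta|^2/T+T\xi_0^2/t^2$. By \eqref{eq:T}, the second derivative of
$|y|^2/(2T)-T/2$ in this direction is at least
\[
\frac1T\Big|\eta-\frac{T'}T\xi_0\,y\Big|^2+\frac{\vt T}{4t^2}\xi_0^2
\ge\frac{\vt}{36}S,
\]
where we used $|y|T'/T\le2T/t$. By \eqref{eq:psi} and \eqref{eq:adm}, the second
derivative of $\psi$ is at least $-\vt S/50$. So $F$ is convex, and its second
derivative can vanish only if $\eta=0$ and $\xi_0=0$. If $\La$ is a half-line,
the second derivative in such a direction is $|\xi|^2/T$.

On $\La\cap\{t>0\}$ we have $F\le1/T-T/2$. So $F<0$ on $3e+\La$, and
$\La\subset C_\infty$. The reverse inclusion follows from \eqref{eq:tube} and
$T=o(t)$.
\end{proof}

Let $z\in\hat C$ have height $t$, and let $T=T(t)$. On the Euclidean ball of
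center $z$ and radius $T/4$, the height and the function $T$ stay between $3/4$
and $5/4$ times their values at $z$, and the distance to $\La$ is at most
$5T/4$. So this ball lies in $U$. Differentiating \eqref{eq:F} and using
\eqref{eq:Q}, \eqref{eq:T} and \eqref{eq:adm}, we obtain on this ball
\begin{equation}\label{eq:der}
\nabla_xF=\frac{\nabla Q}{2T}+O\Big(\frac Tt\Big)=O(1),\qquad
D^2F=D_y^2\psi+O\Big(\frac1T\Big).
\end{equation}

\begin{lemma}\label{lem:vol}
\begin{enumerate}
\item[(i)] $|\nabla F|\ge c$ on $\partial\hat C$. The body $C$ is smooth and
$\kappa$-regular, with $\kappa$ independent of $L$ and $(N_j)$.
\item[(ii)] If $q\in X$ is in stage $j$, then
$|B(q,r)|\ge c_j\,(re^{-2u(r)})^d$ for all $r\ge1$, with $c_j>0$ independent of
$L$ and $(N_i)$.
\item[(iii)] The balls of $X$ satisfy \eqref{eq:growth}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in\hat C$ have height $t$, let $r\ge1$, and put $R=\max\{r,T(t)\}$. Let
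$z_0$ be the point of $\La$ nearest to $z$, and let $z_1=z_0+3Re\in\La$. By
\eqref{eq:tube}, its height $t_1$ lies in $[t+2R,t+4R]$. In particular
$T(t_1)\ge3^{3/4}>2$, and so
\[
F(z_1)\le-T(t_1)/4,\qquad|z_1-z|\le AR.
\]
For $r=1$ and $z\in\partial\hat C$, convexity now gives
$|\nabla F(z)|\ge1/(4A)$. The function $LF(\cdot/L)$ defines $C$. By
\eqref{eq:der}, \eqref{eq:psi} and $L\sigma\ge1$, its Hessian is bounded by a
constant within distance $L/4$ of $C$. This proves (i).

For general $r$, let $z_2=(x_2,y_2)=z+\frac rR(z_1-z)$. Its height $t_2$ is at
most $t+4r$, and $|z_2-z|\le Ar$. Considering the cases $R=r$ and $R=T(t)$
separately, we get $rT(t_1)/R\ge T(r)$. Hence $F(z_2)\le-T(r)/4$. Since
$F\ge-T/2$ everywhere, $T(t_2)\ge T(r)/2$.

Let $\rho\le T(r)/8$. Move $y_2$ towards the origin by $\min\{\rho,|y_2|\}$, and
call the result $y_3$. Each point $(x,y)$ within distance $\rho$ of $(x_2,y_3)$
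has $|y|\le\max\{|y_2|,\rho\}$, and its height is at most $t+5r$. The function
$F(x,y)-F(x,0)$ is non-negative and increasing in $|y|$. So \eqref{eq:der} and
\eqref{eq:psi} give
\[
F(x,y)\le-\frac{T(r)}4+A\rho+\rho\min\{1+s(t+5r),\,Lk(r)\}.
\]
Therefore $\hat C$ contains a Euclidean ball of radius
\begin{equation}\label{eq:rho}
\rho=\frac{c\,T(r)}{1+\min\{s(t+5r),\,Lk(r)\}}
\end{equation}
whose center is within distance $Ar$ of $z$.

We claim that, if $z\in X(\hat C)$, the ball of radius $r$ about $z$ in
$X(\hat C)$ has volume at least $c\rho^d$. By \eqref{eq:PI} it is enough to
prove this for a radius $Ar$. For $m=1$ it is then clear. For $m=2$, choose
coordinates in which $z$ is the origin and the center of the inscribed ball lies
on the vertical axis at level $h$, with $\rho\le h\le Ar$. Over the horizontal
disc of radius $\rho$, the lower boundary of $\hat C$ is the graph of a convex
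function $g$ with $g(0)=0$ and $g\le h$. By convexity $g\ge-h$, so $g$ is
$4h/\rho$-Lipschitz on the disc of radius $\rho/2$. The graph over this disc has
area at least $c\rho^d$ and lies within intrinsic distance $3h$ of $z$. The
claim follows.

Now $u(6\tau)\le u(\tau)+1$ for all $\tau$. If $z$ is in stage $j$, then
\[
s(t+5r)\le\max\{s(6t),s(6r)\}\le\max\{j+1,u(r)+1\}\le(j+1)e^{u(r)}.
\]
So the ball of radius $r$ about $z$ has volume at least $c_j(re^{-2u(r)})^d$ for
$r\ge1$. By \eqref{eq:PI} it has volume at least $c_jr^d$ for $r\le1$. Dilating
by $L$ and using the monotonicity of $u$, we obtain (ii).

The other term in \eqref{eq:rho} gives
$|B(q,r)|\ge c_L\big(re^{-u(r)}/(1+k(r))\big)^d$ for all $q\in X$ and $r\ge L$.
Since $k^de^{du}=o(\omega)$, (iii) follows.
\end{proof}

\begin{lemma}\label{lem:limits}
Fix $L$. Let $C_i=L\hat C_i$ be defined by admissible sequences, and let
$z_i=(x_i,y_i)\in\partial\hat C_i$ have heights $t_i\to\infty$. Suppose that the
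values of $(a,\sigma)$ at $z_i$ converge to $(a_*,\sigma_*)$. Then a subsequence
of $C_i-Lz_i$ converges in $C^2$. The limit is a half-space if $|y_i|\to\infty$,
and is congruent to $L\sigma_*K_{a_*}$ if $y_i$ is bounded. Moreover, for every
admissible sequence, $X\preceq K_a$ for all $a\in[0,1]$.
\end{lemma}

\begin{proof}
Since $T(t_i)\to\infty$, the estimates \eqref{eq:der} eventually hold on balls
of any fixed radius about $z_i$. If $|y_i|\to\infty$, then $D^2F_i\to0$ on these
balls, by \eqref{eq:psi} and $k(r)/r\to0$. As $|\nabla F_i(z_i)|\ge c$, a
subsequence of $F_i(z_i+\cdot)/|\nabla F_i(z_i)|$ converges in $C^2_{\rm loc}$
to a non-zero linear function.

Suppose instead that $y_i\to y_*$. Then $\psi$ is bounded at the points $z_i$,
and the equation $F_i(z_i)=0$ gives $\delta(x_i)/T(t_i)\to1$. By \eqref{eq:Q}
and \eqref{eq:der}, $\nabla_xF_i(z_i)$ subconverges to a unit vector $\nu$. By
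\eqref{eq:der} and the last bound in \eqref{eq:adm},
\[
F_i(z_i+(\xi,\eta))\to\langle\nu,\xi\rangle
+\sigma_*\phi_{a_*}\Big(\frac{y_*+\eta}{\sigma_*}\Big)
-\sigma_*\phi_{a_*}\Big(\frac{y_*}{\sigma_*}\Big)
\]
in $C^2_{\rm loc}$. The limit function defines a body congruent to
$\sigma_*K_{a_*}$.

For the last assertion, fix $a_*\in(0,1]$. The function $(1+s\sin^2\pi s)^{-1}$
takes the value $a_*$ for arbitrarily large $s$. So there are heights
$t_i\to\infty$ at which $a=a_*$, and along them $L\sigma\to1$. The function $F$
is negative at $(t_ie,0)$ and tends to $+\infty$ along the half-line
$(t_ie+\tau e',0)$, $\tau\ge0$. Hence $\partial\hat C$ contains a point of
height $t_i$ with $y=0$. By what we have just proved, $X\preceq K_{a_*}$.
Letting $a_*\to0$ gives $X\preceq K_0$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii) and Theorem~\ref{thm:manifold}]
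For every $L$ and every admissible sequence, Lemmas~\ref{lem:convex},
\ref{lem:vol} and~\ref{lem:charts}(i) show that $X$ has all the geometric
properties required. For $m=2$, the boundary of the line-free unbounded body $C$
is complete and diffeomorphic to $\R^d$, and its sectional curvature is positive
and bounded by the Gauss equation. It remains to choose the parameters so that
there are no isoperimetric regions.

The support of an isoperimetric region $E$ is compact by Lemma~\ref{lem:diam}.
It meets $\partial C$, for otherwise $m=1$ and $\cR(E)>G^\flat$, contrary to
Proposition~\ref{prop:gap}(ii). We say that $E$ is \emph{based in stage $j$} if
$\spt E\cap\partial C$ contains a point $q$ in stage $j$.

\emph{Step one: a region based in stage $j$ has volume at most $V_j$, where
$V_j$ is independent of the parameters.} Let $v=|E|$. By
Proposition~\ref{prop:gap}(i) we may assume that $v\ge1$ and $G(v)\le1$. The
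radius $r=|E|/P(E)=v^{1/d}/G(v)$ satisfies
$u(r)\le u(v^{1/d})-\frac14\log G(v)$. Lemmas~\ref{lem:ball}(ii)
and~\ref{lem:vol}(ii) give
\[
Av\ge|B(q,r)|\ge c_j(re^{-2u(r)})^d
\ge c_j\,v\,\big(\bar G(v)e^{4u(v^{1/d})}\big)^{-d/2}.
\]
By \eqref{eq:slow}, this bounds $v$.

\emph{Step two: there is $L$ such that no admissible sequence allows a region
based in stage $0$.} Otherwise we find $L_i\to\infty$, admissible sequences, and
regions based at points $q_i=L_iz_i$ in stage $0$. Within distance $1/4$ of
$z_i$ we have $s\le1$, hence $\sigma\ge1/3$. By \eqref{eq:der} and
\eqref{eq:psi}, the Hessian of $L_iF_i(\cdot/L_i)$ is $O(1/L_i)$ within distance
$L_i/4$ of $q_i$. Its gradient at $q_i$ has norm at least $c$. So $C_i-q_i$
subconverges in $C^2$ to a half-space. By Step one, this contradicts
Proposition~\ref{prop:crit} with $V=V_0$. We fix such an $L$.

\emph{Step three: for each $j\ge1$ there is $N_j^1$ such that no admissible
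sequence with $N_j\ge N_j^1$ allows a region based in stage $j$.} Otherwise we
find bodies $C_i$ and regions based at points $q_i$ in stage $j$, whose heights
tend to infinity. At these points $s\le j$, so that
$L\sigma\ge1+(L-1)e^{-j}$. By Lemma~\ref{lem:limits}, $C_i-q_i$ subconverges in
$C^2$ to a half-space or to a body congruent to $\la K_a$ with $\la>1$. This
contradicts Proposition~\ref{prop:crit} with $V=V_j$.

Now take an admissible sequence with $N_j\ge N_j^1$ for all $j\ge1$. An
isoperimetric region of $X$ would be based in some stage, and every stage has
been excluded.
\end{proof}

\chapter{The remaining asymptotic cones}\label{ch:rest}

In this chapter $m=1$ and $d\ge2$. A convex body with asymptotic cone
$\La=\La'\times\R^{d-d'}$ splits as $C'\times\R^{d-d'}$. We write $x'$ for the
component of $x$ in $\R^{d'}$. For $z\in\La'\setminus\{0\}$, the tangent cone of
$\La$ at $z$, translated to the origin, is $\La_z=\overline{\La+\R z}$.

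\begin{lemma}\label{lem:tangent}
Let $C_i$ be convex bodies with asymptotic cone $\La$ and a common point $o$.
Let $x_i\in C_i$ satisfy $|x_i'|\to\infty$ and $x_i'/|x_i'|\to z\in\La'$. If
$0<r_i\le1$ and $(C_i-x_i)/r_i$ converges locally to $K$, then
$\La_z\subset K$.
\end{lemma}

\begin{proof}
The set $(C_i-x_i)/r_i$ contains $\La$ and the segment from $0$ to
$(o'-x_i')/r_i$. So the closed convex set $K$ contains $\La$ and the half-line
generated by $-z$, and hence the closure of their sum.
\end{proof}

\section{Non-existence for small volumes}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Existence for large volumes is part of (K3). Put
\[
\gamma=\inf\{I_{\La_z}(1):z\in\La'\setminus\{0\}\}.
\]
By hypothesis, some $\La_z$ is neither a half-space nor $\R^d$. So
$\gamma<I_H(1)$. Let $\ell$ be a unit linear form depending only on $x'$ and
positive on $\La'\setminus\{0\}$.

Consider convex functions $g:[0,\infty)\to(0,1]$ decreasing from $g(0)=1$ to
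$0$. Let $C_g$ be the closure of the union of the closed balls
$\bar B(x,\rho)\subset\La$ with $\rho\ge g(\ell(x))$. This family of balls is
stable under convex combinations and under translations by $\La$. So $C_g$ is a
convex body with asymptotic cone $\La$. All the bodies $C_g$ contain a fixed
unit ball. Each $x\in C_g$ lies in a closed ball of radius $g(\ell(x)+1)$
contained in $C_g$. Since $g\to0$, the bodies $C_g-\tau z$ converge locally to
$\La_z$ as $\tau\to\infty$. By (K2) and (K3),
\begin{equation}\label{eq:gamma}
I_\La(1)\,v^{n/d}\le I_{C_g}(v)\le\gamma\,v^{n/d}.
\end{equation}

Let $E_i$ be isoperimetric regions of volumes $v_i\le1$ in bodies $C_{g_i}$, and
let $x_i\in\spt E_i$ satisfy $g_i(2\ell(x_i)+2)\ge\varepsilon>0$. We claim that
neither $v_i\to0$ nor $\ell(x_i)\to\infty$ is possible. Let $K$ be a
subsequential limit of $v_i^{-1/d}(C_{g_i}-x_i)$. It contains $\La$, so it is a
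convex body. The rescaled regions are uniformly bounded, by
Lemma~\ref{lem:diam} and \eqref{eq:gamma}. Hence $I_K(1)\le\gamma$ by (K2).

If $v_i\to0$, every point of $K$ lies in arbitrarily large closed balls
contained in $K$. Then $K$ is a half-space or $\R^d$, contrary to
$\gamma<I_H(1)$. If $\ell(x_i)\to\infty$, Lemma~\ref{lem:tangent} gives
$\La_z\subset K_\infty$ for some $z\in\La'\setminus\{0\}$. Thus
\[
\gamma\le I_{K_\infty}(1)\le I_K(1)\le\gamma,
\]
and $K$ is a cone by (K3). Its vertex lies in a closed ball of radius
$\varepsilon$ contained in $K$. Again $K$ is a half-space or $\R^d$, and the
claim follows.

By the claim, there are $v_1\in(0,1]$ and an increasing sequence $M_j\to\infty$
with the following property. For every $g$, no point $x$ in the support of an
isoperimetric region of $C_g$ of volume at most $v_1$ satisfies
\[
g(2\ell(x)+2)\ge\tfrac12,\quad\text{or, for some }j\ge1,\quad
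\ell(x)\ge M_j\ \text{ and }\ g(2\ell(x)+2)\ge\tfrac1{j+1}.
\]
Choose $g$ to decrease so slowly that $g(2M_{j+1}+2)\ge1/(j+1)$ for all
$j\ge1$. Then every point of $C_g$ satisfies one of these conditions. So $C_g$
has no isoperimetric region of volume at most $v_1$. A dilation replaces $v_1$
by $v_0$ and preserves the asymptotic cone.
\end{proof}

\section{Existence for all volumes}

\begin{proposition}\label{prop:slab}
Let $S=[0,w]\times\R^n$, let $f:(0,w)\to\R$ be convex, and let $C$ be the
closure of $\{(y,x):0<y<w,\ x_1>f(y)\}$. Then $I_C<I_S$.
\end{proposition}

\begin{proof}
Let $E$ be an isoperimetric region of $S$, of volume $v$. If $E$ is a half-ball,
the inequality at $v$ follows from (K4). Otherwise, by Pedrosa and Ritor\'e
\cite{PR}, its relative boundary $\Sigma$ is a piece of a cylinder or of an
unduloid meeting both walls orthogonally; for $n=1$ it is a pair of segments. So
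we may write $E=\{|x|<\varrho(y)\}$, where $\varrho$ is smooth and positive on
$[0,w]$ and $\varrho'(0)=\varrho'(w)=0$.

Let $h$ be the constant mean curvature of $\Sigma$, defined as the sum of the
principal curvatures. The quantity
\[
\frac{n\varrho^{n-1}}{\sqrt{1+\varrho'^2}}-h\varrho^n
\]
is constant. It is positive, because $h\le(n-1)/\varrho$ at a minimum point of
$\varrho$. Hence $h<h_1:=n/\max\varrho$. Fix $h_2\in(h,h_1)$.

We slide $C$ across $E$. Let $D_\tau=\{0<y<w,\ x_1\le f(y)-\tau\}$, which is the
part of the open slab outside the interior of $C-\tau e_1$. Put
\[
V(\tau)=|E\cap D_\tau|,\qquad W(\tau)=\mathcal H^n(\Sigma\cap D_\tau).
\]
The function $V$ is continuous and non-increasing, with limits $v$ and $0$. For
$\tau_0<\tau_1$ let
\[
\varphi_y(x)=(f(y)-x_1-\tau_0)_+-(f(y)-x_1-\tau_1)_+\ge0,
\]
and let $B_y\subset\R^n$ be the centered ball of radius $\varrho(y)$. By
Fubini's theorem and the coarea formula,
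\[
\int_{\tau_0}^{\tau_1}V=\int_0^w\!\int_{B_y}\varphi_y,\qquad
\int_{\tau_0}^{\tau_1}W\ge\int_0^w\!\int_{\partial B_y}\varphi_y.
\]
If $|f(y)-\tau_1|>\max\varrho$, then $\varphi_y$ is convex on $B_y$. Its mean
over $\partial B_y$ is then at least its mean over $B_y$, so that
$\int_{\partial B_y}\varphi_y\ge h_1\int_{B_y}\varphi_y$. For the remaining $y$
this holds up to a bounded error, since $\varphi_y$ is $1$-Lipschitz. The
measure of the set of those $y$ tends to zero as $\tau_1\to\infty$. Therefore
\[
\int_{\tau_0}^{\tau_1}(W-h_2V)\ge(h_1-h_2)\int_{\tau_0}^{\tau_1}V-o(1).
\]
If $V(\tau_0)>0$, the right side is positive for large $\tau_1$. So there are
values of $\tau$ with $W(\tau)>h_2V(\tau)$ and $V(\tau)$ as small as we please.

It remains to restore the volume. Choose $\varepsilon>0$ so that $E$ contains
the ball of radius $2\varepsilon$ about $(w/2,0)$. Let $B$ be the closed ball of
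radius $\varepsilon$ about $(w/2,\varrho(w/2)e_1)\in\Sigma$. If $D_\tau$
contains a point $p\in B$, it also contains $p-\varrho(w/2)e_1$. By convexity of
$C$, it then contains half of the ball of radius $\varepsilon$ about this last
point, so $V(\tau)\ge|B|/2$. Thus $B\cap D_\tau=\emptyset$ when $V(\tau)$ is
small. By the first variation formula and $h<h_2$, we can then deform $E$ inside
$B$ so as to add volume $V(\tau)$ and at most $h_2V(\tau)$ of perimeter.
Intersecting the deformed set with $C-\tau e_1$, we get a set of volume $v$.
Hence
\[
I_C(v)\le I_S(v)+h_2V(\tau)-W(\tau)<I_S(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The case $\La'=\{0\}$ is in (K4), and half-spaces and $\R^d$ are classical. In
the other cases $I_C<I_H$ by (K4). An asymptotic cylinder $K$ of
$C=C'\times\R^{d-d'}$ is either a translate of $C$ or a limit of $C-x_i$ with
$|x_i'|\to\infty$. In the latter case we may assume that $x_i'/|x_i'|$
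converges, and its limit $z$ belongs to $\La'$. By (K1), it is enough to show
that such a $K$ has interior points and that $I_K>I_C$.

If $\La'$ has interior points and is $C^1$ away from $0$, then $K$ contains a
half-space by Lemma~\ref{lem:tangent}. So $K$ is a half-space or $\R^d$, and
$I_K\ge I_H>I_C$.

The only case left is that of a half-line $\La'\subset\R^2$. By
Lemma~\ref{lem:tangent}, $K=J\times\R^n$ for an interval $J$. The sections of
$C'$ orthogonal to $\La'$ project onto intervals which increase to the
projection $J_0$ of $C'$. If $J_0$ is unbounded, so is $J$, and $K$ is again a
half-space or $\R^d$. If $J_0$ has finite length $w$, so does $J$. Then $C$ is
congruent to a body as in Proposition~\ref{prop:slab}, and $I_K=I_S>I_C$.
\end{proof}

\backmatter
\end{document}
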